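# A short proof of the anytime-valid t-test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ramdas proved that a closed-form function of Student's statistic is a test martingale in the scale-invariant filtration. From it they obtained a confidence sequence for a Gaussian mean with unknown variance. We prove their theorem by showing that this martingale is a conditional expectation of Robbins's known-variance martingale. The conditional expectation is computed by the single substitution $y=\sqrt{1-t}\,x$. No Haar prior, polar coordinates or distribution of an invariant statistic is needed. The same lemma gives Lai's nonintegrable martingale and a slightly larger version of Wang and Ramdas's one-sided e-process.

## 1. The theorem

For observations $X_1,X_2,\dots$ write

$$
S_n=\sum_{i\le n}X_i,\qquad V_n=\sum_{i\le n}X_i^2,\qquad \bar X_n=\frac{S_n}{n},\qquad s_n^2=\frac{V_n}{n}-\bar X_n^2,
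$$

and let $\mathcal F_n=\sigma(X_1,\dots,X_n)$.

Call a Borel set $C\subseteq\mathbb R^n$ a *cone* if $\lambda C=C$ for every $\lambda>0$. The *scale-invariant σ-field* $\mathcal F_n^*\subseteq\mathcal F_n$ consists of the events $\{(X_1,\dots,X_n)\in C\}$ with $C$ a cone. This is the σ-field generated by the scale-invariant functions of the sample, as in [12], because preimages under such functions are cones and indicators of cones are scale invariant. If $C$ is a cone then so is $C\times\mathbb R$, so $\mathcal F_n^*\subseteq\mathcal F_{n+1}^*$.

**Theorem 1** (Wang and Ramdas [12, Theorem 4.9]). *Fix $c>0$ and put $w_n=c^2/(n+c^2)$.*

*(a) If the $X_i$ are i.i.d. $N(0,\sigma^2)$, for any $\sigma>0$, then*

$$
G_n=\sqrt{w_n}\left(\frac{(n+c^2)V_n}{(n+c^2)V_n-S_n^2}\right)^{n/2},\qquad n\ge1,
$$

*is a nonnegative martingale in $(\mathcal F_n^*)$, with $\mathbb E G_n=G_1=1$.*

*(b) Fix $\alpha\in(0,1)$ and put $q_n=(\alpha^2w_n)^{1/n}$. Let*

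$$
r_n=s_n\sqrt{\frac{1-q_n}{q_n-w_n}}\quad\text{if }q_n>w_n,\qquad r_n=\infty\quad\text{otherwise.}
$$

*If the $X_i$ are i.i.d. $N(\mu,\sigma^2)$, for any $\mu\in\mathbb R$ and $\sigma>0$, then*

$$
\mathbb P\bigl(|\bar X_n-\mu|\le r_n\text{ for all }n\ge1\bigr)\ge1-\alpha .
$$

Multiplying the numerator and denominator under the square root by $n+c^2$ gives the radius exactly as printed in [12]. Throughout, relations between random variables hold almost surely, and we set $S_n^2/V_n=0$ on the null event $\{V_n=0\}$.

## 2. Previous proofs and what is new

The proofs I know follow the plan used by Lai [4]. They reduce the data to a scale-invariant statistic, find its likelihood ratio, and use the fact that likelihood ratios are martingales. The work lies in finding the likelihood ratio, and this has been done in three ways.

1. **Direct calculation.** Wang and Ramdas [12] find the density of $(X_1/|X_1|,\dots,X_n/|X_1|)$ by a Jacobian calculation for each sign of $X_1$ (their Lemma 4.4). They turn it into a ratio of Haar integrals (Lemma 4.5) and specialize to the Gaussian (Corollary 4.6). They then mix over the effect size and evaluate a Gaussian integral and a gamma integral.

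2. **General invariance theory.** Pérez-Ortiz, Lardy, de Heide and Grünwald [7] treat invariant likelihood ratios for general groups, computing them by Wijsman's representation theorem. Lindon, Ham, Tingley and Bojinov [6] use that theorem and evaluate the resulting integrals. They obtained Theorem 1 concurrently with [12], as a case of a result for linear models.

3. **The angular Gaussian law.** Lindon [5] proves a multivariate extension through the matrix angular central Gaussian law of Chikuse [1]. This is the most direct earlier route I know. Written out for Theorem 1, it identifies the mixture alternative as $N(0,I+c^{-2}\mathbf 1\mathbf 1^\top)$, up to scale, and computes the inverse and determinant of that matrix. It also needs the density on the sphere of a normalized Gaussian vector (see [9]), which comes from polar coordinates and a radial integral.

The contribution of this note is a proof that omits the search for a reduced likelihood. It verifies directly that

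$$
G_n=\mathbb E[L_n\mid\mathcal F_n^*],
$$

where $L_n$ is the normal-mixture martingale of Robbins [8]. Apart from the one-dimensional Gaussian integral that defines $L_n$, the only calculus is the fact that dilation by $\lambda$ multiplies volume in $\mathbb R^n$ by $\lambda^n$.

The ingredients are classical. Lemma 2 below is equivalent to the fact that the squared length of a standard Gaussian vector is $\chi_n^2$ and independent of its direction, although we prove it without using that fact. It is also standard that conditioning on a smaller filtration preserves martingales. Koning and van Meer [3] use conditional expectations for a different construction, in which a fixed-sample t-test is made sequential. I have not found the following proof of Theorem 1 in the literature.

## 3. The proof

We use the basic rules of conditional expectation for nonnegative variables, and Ville's inequality [10]: a nonnegative martingale $(M_n)$ with mean $m$ satisfies $\mathbb P(\exists n:M_n\ge\lambda)\le m/\lambda$ for every $\lambda>0$.

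**Lemma 2.** *Let the $X_i$ be i.i.d. $N(0,1)$, and let $\rho$ be $\mathcal F_n^*$-measurable with values in $[0,1]$. Then*

$$
\mathbb E\bigl[e^{\rho V_n/2}\mid\mathcal F_n^*\bigr]=(1-\rho)^{-n/2},
$$

*where $0^{-n/2}=\infty$.*

*Proof.* For a constant $t\in[0,1)$, the substitution $y=\sqrt{1-t}\,x$ maps each cone $C$ onto itself. Hence

$$
\int_C e^{t|x|^2/2}\,e^{-|x|^2/2}\,dx=(1-t)^{-n/2}\int_C e^{-|y|^2/2}\,dy .
$$

This is the claim for $\rho\equiv t$. If $\rho$ takes finitely many values in $[0,1)$, apply the constant case on each event $\{\rho=t\}\in\mathcal F_n^*$. Every $\rho$ in the statement is an increasing limit of such variables, so monotone convergence finishes the proof. ∎

*Proof of Theorem 1(a).* Dividing the data by $\sigma$ changes neither $G_n$ nor $\mathcal F_n^*$, so assume $\sigma=1$.

For each real $\theta$, the process $e^{\theta S_n-n\theta^2/2}$ is a product of independent factors of mean one. It is therefore an $(\mathcal F_n)$-martingale, and by Tonelli's theorem so is its average over $\pi=N(0,c^{-2})$. Completing the square, this average is

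$$
L_n=\int e^{\theta S_n-n\theta^2/2}\,\pi(d\theta)=\sqrt{w_n}\;e^{\rho_nV_n/2},
\qquad \rho_n=\frac{S_n^2}{(n+c^2)V_n}. \tag{1}
$$

The variable $\rho_n$ is scale invariant, and $0\le\rho_n<1$ because $S_n^2\le nV_n$. Lemma 2 gives

$$
\mathbb E[L_n\mid\mathcal F_n^*]=\sqrt{w_n}\,(1-\rho_n)^{-n/2}=G_n. \tag{2}
$$

Since $\mathcal F_n^*$ lies in both $\mathcal F_{n+1}^*$ and $\mathcal F_n$, the tower property gives

$$
\mathbb E[G_{n+1}\mid\mathcal F_n^*]=\mathbb E[L_{n+1}\mid\mathcal F_n^*]=\mathbb E[L_n\mid\mathcal F_n^*]=G_n. \tag{3}
$$

Finally, $1-\rho_1=w_1$, so $G_1=1$. ∎

*Proof of Theorem 1(b).* This is the usual inversion. Put $d_n=\bar X_n-\mu$ and apply (a) to the variables $X_i-\mu$. Their sum is $nd_n$ and their sum of squares is $n(s_n^2+d_n^2)$, so the martingale is

$$
G_n=\sqrt{w_n}\left(\frac{s_n^2+d_n^2}{s_n^2+w_nd_n^2}\right)^{n/2}.
$$

By Ville's inequality, with probability at least $1-\alpha$ we have $G_n\le1/\alpha$ for all $n$. This inequality says that $q_n(s_n^2+d_n^2)\le s_n^2+w_nd_n^2$, that is,

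$$
(q_n-w_n)\,d_n^2\le(1-q_n)\,s_n^2 .
$$

If $q_n>w_n$, this is $|d_n|\le r_n$. Otherwise $r_n=\infty$ and there is nothing to prove. ∎

The proof of Theorem 1 is complete. The remaining sections treat companion results from [12].

## 4. Two further uses of the lemma

### 4.1 Lai's martingale and confidence sequence

These are Theorems 4.7 and 4.1 of [12], which supply the details of Lai's construction [4]. As noted in [5], the confidence sequence already appears in Robbins [8].

**Corollary 3.** *(a) For i.i.d. $N(0,\sigma^2)$ data, the $[0,\infty]$-valued process*

$$
H_n=\sqrt{\frac{2\pi}{n}}\left(1-\frac{S_n^2}{nV_n}\right)^{-n/2},\qquad H_1=\infty,
$$

*satisfies $\mathbb E[H_{n+1}\mid\mathcal F_n^*]=H_n$ for all $n\ge1$.*

*(b) Fix an integer $m\ge2$ and $a>0$, and put $b=m^{-1}\bigl(1+a^2/(m-1)\bigr)^m$. Let $f$ and $F$ be the density and distribution function of Student's law with $m-1$ degrees of freedom. For i.i.d. $N(\mu,\sigma^2)$ data,*

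$$
\mathbb P\Bigl(\exists n\ge m:\ (\bar X_n-\mu)^2>s_n^2\bigl((bn)^{1/n}-1\bigr)\Bigr)\le2\bigl(1-F(a)+af(a)\bigr).
$$

*Proof.* (a) Take $\sigma=1$ and replace the mixing law in (1) by Lebesgue measure. The mixture becomes $\sqrt{2\pi/n}\,e^{\rho_nV_n/2}$, now with $\rho_n=S_n^2/(nV_n)\in[0,1]$. Tonelli's theorem, Lemma 2 and the tower property need only nonnegativity. Steps (2) and (3) therefore apply as before, with $H_n$ in place of $G_n$.

(b) Compute $H_n$ from the variables $X_i-\mu$, and set

$$
M_n=\frac{H_n}{\sqrt{2\pi b}}=(bn)^{-1/2}\left(1+\frac{d_n^2}{s_n^2}\right)^{n/2}.
$$

The event to be bounded is $A=\{\exists n\ge m:M_n>1\}$. By (a), the process $(M_n\mathbf 1\{M_m\le1\})_{n\ge m}$ is an integrable martingale. Ville's inequality gives

$$
\mathbb P(A)\le\mathbb P(M_m>1)+\mathbb E\bigl[M_m\mathbf 1\{M_m\le1\}\bigr]=\mathbb E\min(1,M_m).
$$

(This bound is the extended Ville inequality of [11].)

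By Student's theorem, $T=\sqrt{m-1}\,d_m/s_m$ has density $f(t)\propto\bigl(1+t^2/(m-1)\bigr)^{-m/2}$. Thus $M_m=f(a)/f(T)$. Since $f$ is even and decreasing on $[0,\infty)$,

$$
\mathbb E\min(1,M_m)=\int_{\mathbb R}\min\bigl(f(t),f(a)\bigr)\,dt=2af(a)+2\bigl(1-F(a)\bigr).\qquad ∎
$$

### 4.2 The one-sided e-process

An *e-process* for a null hypothesis is a nonnegative adapted process whose expectation is at most one at every stopping time, under every null distribution. By optional stopping, it suffices that under each null distribution the process be dominated by a nonnegative martingale of mean one.

The process in Theorem 4.11 of [12] simplifies to $(2G_n-2\sqrt{w_n})\mathbf 1\{S_n>0\}$. The following process is slightly larger, so the next corollary implies that theorem.

**Corollary 4.** *The process $(2G_n-\sqrt{w_n})\mathbf 1\{S_n>0\}$ is an e-process in $(\mathcal F_n^*)$ for the null $\{N(0,\sigma^2):\sigma>0\}$.*

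*Proof.* The process is adapted, and it is nonnegative because $G_n\ge\sqrt{w_n}$. Take $\sigma=1$ and consider the mean-one martingale

$$
L_n^+=2\int_0^\infty e^{\theta S_n-n\theta^2/2}\,\pi(d\theta).
$$

On the event $\{S_n>0\}\in\mathcal F_n^*$,

$$
2L_n-L_n^+=2\int_{-\infty}^0e^{\theta S_n-n\theta^2/2}\,\pi(d\theta)\le2\int_{-\infty}^0e^{-n\theta^2/2}\,\pi(d\theta)=\sqrt{w_n}.
$$

Conditioning on $\mathcal F_n^*$ and using (2), we get

$$
(2G_n-\sqrt{w_n})\mathbf 1\{S_n>0\}\le\mathbb E[L_n^+\mid\mathcal F_n^*].
$$

The right side is a mean-one martingale by the argument in (3). ∎

For validity of one-sided t-test mixtures under the larger null $\mu\le0$, see Grünwald and Koolen [2].

## 5. The universal-inference e-process

The other construction in [12], their Theorem 3.2, is an instance of universal inference [13] and already has a short proof. We include it so that both constructions are proved here, and claim no novelty for it.

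Let the data be i.i.d. $N(\mu,\sigma^2)$, and let $\tilde\mu_i$ and $\tilde\sigma_i>0$ be $\mathcal F_i$-measurable, with $\mathcal F_0$ trivial. Put

$$
K_n=\prod_{i\le n}\frac1{\tilde\sigma_{i-1}}\exp\left(-\frac{(X_i-\tilde\mu_{i-1})^2}{2\tilde\sigma_{i-1}^2}\right),\qquad
v_n=\frac1n\sum_{i\le n}(X_i-\mu)^2=s_n^2+d_n^2 .
$$

Write $p_{\mu,\sigma^2}$ for the normal density. The inequality $eu\le e^u$ at $u=v_n/\sigma^2$ gives

$$
R_n:=(ev_n)^{n/2}K_n\le\sigma^ne^{nv_n/(2\sigma^2)}K_n=\prod_{i\le n}\frac{p_{\tilde\mu_{i-1},\tilde\sigma_{i-1}^2}(X_i)}{p_{\mu,\sigma^2}(X_i)}.
$$

Each factor on the right has conditional mean one given $\mathcal F_{i-1}$, because its numerator is a probability density. Hence $R_n$ is an e-process in $(\mathcal F_n)$ for the null that the mean is $\mu$. By Ville's inequality, with probability at least $1-\alpha$,

$$
(\bar X_n-\mu)^2\le e^{-1}(\alpha K_n)^{-2/n}-s_n^2\qquad\text{for all }n\ge1 .
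$$

This is the confidence sequence of [12, Theorem 3.2]. The asymptotic results and lower bounds in [12] are separate statements and are not treated here.
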